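# Exact ordering of the orbital excitations of doubly charmed baryons $\Xi_{cc}$ and $\Omega_{cc}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-independent three-body problem of $\Xi_{cc}$ and $\Omega_{cc}$ with relativistic kinetic energies, without truncating the partial waves. For local linear-plus-Coulomb potentials with Gaussian smearing, and for all quark masses and couplings, we prove that the lowest level of every even $L$ has $cc$ spin 1. The $\lambda$-$\rho$ mixing mode therefore never lies below it. We also prove that these levels are concave in $L$, that $E_{2S}\le E_{1D}\le 2E_{1P}-E_{1S}$, and that the ground-state radii do not grow with the light-quark mass. For linear confinement with physical quark masses, two-sided bounds show that the $\rho$-mode lies below the $\lambda$-mode in the $P$ and $D$ waves. Finally, in the complete spin-independent Hamiltonian of the relativized quark model, this order is reversed at large $L$, and the Regge slope of the $\rho$-mode tends to $8b$.

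## I. Introduction

A doubly charmed baryon contains a slow heavy pair and a relativistic light quark, so it tests the quark model on two scales. LHCb discovered $\Xi_{cc}^{++}$ in 2017 [1] and observed $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$ in 2026 [2]. With the spin-$\frac12$ ground states known, the next question is the order of their excitations.

Yu, Meng, Li, Wang and Lu [3] computed these excitations in the relativized quark model [4,5], one partial-wave channel at a time. They found the $\rho$-mode below the $\lambda$-mode and the mixing mode, and fitted straight Regge trajectories to the $\rho$-mode masses. The same $P$-wave order appears in a nonrelativistic calculation [6], and it was later developed into a mechanism called heavy-quark dominance [7]. Concave trajectories have been obtained in the diquark approximation [8]. However, a variational calculation gives only upper bounds, and their order does not determine the order of the levels.

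For two bodies, level ordering and concavity in $L$ are covered by classical theorems [9]. The three-body ordering results known to us treat identical nonrelativistic quarks, either perturbatively around an oscillator or in a hyperspherical approximation [10,11]. Lieb's inequalities [12] are exact, but concern ground states.

In this work we prove ordering theorems for the excited states of the relativistic three-body problem with unequal masses. We write the path integral as a positive mixture of Gaussian integrals. This device, and its combination with the FKG inequality, come from the theory of random surfaces [13]. The new step is that the angular momentum enters the mixture only as the order of a moment.

Sec. II defines the Hamiltonians and the Gaussian representation. Sec. III treats the modes, spectra, radii and Regge trajectories. Sec. IV gives the conclusions and limitations.

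## II. Methods adopted in this work

### A. Wave function of doubly charmed baryon

Quarks 1 and 2 have mass $m_c$ and quark 3 has mass $m$. We use
$$\boldsymbol\rho=\mathbf r_1-\mathbf r_2,\qquad \boldsymbol\lambda=\mathbf r_3-\tfrac12(\mathbf r_1+\mathbf r_2),$$
with conjugate momenta $\mathbf p,\mathbf q$. In the rest frame $\mathbf p_{1,2}=\pm\mathbf p-\mathbf q/2$ and $\mathbf p_3=\mathbf q$.

The conserved quantities are $L$, the parity $P$, and the exchange $\boldsymbol\rho\to-\boldsymbol\rho$. By the Pauli principle, exchange-even states have $cc$ spin $s=1$ and exchange-odd states have $s=0$. The $\rho$-mode and $\lambda$-mode are the channels $(l_\rho,l_\lambda)=(L,0)$ and $(0,L)$. The $D$-wave mixing mode $(1,1)$ has $s=0$.

Write $(\mathbf x_1,\mathbf x_2)=(\boldsymbol\rho,\boldsymbol\lambda)$ and $v_+=v_x+iv_y$. For a positive definite $2\times2$ matrix $A$, let $g_A=\exp(-\frac12\sum A_{ab}\,\mathbf x_a\cdot\mathbf x_b)$. For real $u_1,u_2$, consider
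$$
\phi=\begin{cases}(u_1\rho_++u_2\lambda_+)^L\,g_A, & P=(-1)^L,\\[2pt]
(\rho_z\lambda_+-\rho_+\lambda_z)(u_1\rho_++u_2\lambda_+)^{L-1}g_A, & P=(-1)^{L+1}.\end{cases}\tag{1}
$$
We call $d=L$ in the first case, and $d=L+1$ in the second, the *degree* of the sector.

These global-vector functions span a dense subspace of the states with given $L^P$ and $L_z=L$ [14]. Indeed, every polynomial with these quantum numbers is a combination of the prefactors in (1), multiplied by polynomials in $\rho^2$, $\lambda^2$ and $\boldsymbol\rho\cdot\boldsymbol\lambda$. The latter are generated by derivatives in $A$.

### B. The relativized quark model and its Gaussian representation

The spin-independent Hamiltonian of Refs. [3,7] is
$$
H_{\rm GI}=K+\sum_{i<j}\Big[\tfrac12(b\,\tilde r_{ij}+c)+f_{ij}\tilde G_{ij}f_{ij}\Big],\qquad K=\sum_i\sqrt{p_i^2+m_i^2}.\tag{2}
$$
Here:

- $\tilde r_{ij}$ is $r_{ij}$ convolved with the normalized Gaussian $\propto e^{-\sigma_{ij}^2r^2}$.
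- $\tilde G_{ij}=-\sum_k a_k\,{\rm erf}(\tau_kr_{ij})/r_{ij}$, with $a_k\ge0$.
- $f_{ij}=(1+p_{ij}^2/E_iE_j)^{1/2}$, where $\mathbf p_{ij}$ is conjugate to $\mathbf r_{ij}$ and $E_i=(p_{ij}^2+m_i^2)^{1/2}$.

We also use two simpler operators. $H_{\rm loc}$ is (2) with $f_{ij}=1$, and $H_{\rm lin}=K+\frac b2\sum r_{ij}$.

Call $H=K+V$, with $V=\sum V_{ij}$, *admissible* if $V_{13}$ and $V_{23}$ are the same function, and each $V_{ij}$ is unbounded above and has the form
$$V_{ij}(r)=V_{ij}(0)+\int_0^\infty(1-e^{-wr^2})\,\tau_{ij}(dw),\qquad\tau_{ij}\ge0.\tag{3}$$
Both $H_{\rm loc}$ and $H_{\rm lin}$ are admissible for all parameters with $b>0$. This follows from
$$r=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-wr^2})\frac{dw}{w^{3/2}},\qquad \frac{{\rm erf}(\tau r)}r=\frac2{\sqrt\pi}\int_0^\tau e^{-y^2r^2}dy,$$
because smearing maps a Gaussian to a positive multiple of a Gaussian. An admissible $H$ has discrete spectrum and a unique positive ground state.

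By Bernstein's theorem [15], (3) implies $e^{-\varepsilon V_{ij}}=\int e^{-wr^2}\mu_{ij}(dw)$ with $\mu_{ij}\ge0$. The kinetic kernel has the same form:
$$\langle\mathbf r|e^{-\varepsilon\sqrt{p^2+m^2}}|\mathbf r'\rangle=\frac{\varepsilon}{\pi^2}\int_0^\infty w\,e^{-\varepsilon^2w-m^2/4w}\,e^{-w|\mathbf r-\mathbf r'|^2}dw.\tag{4}$$

Put $T=e^{-\varepsilon V}e^{-\varepsilon K}$ with $\varepsilon=t/n$. By Trotter's formula, $T^n\to e^{-tH}$ strongly. A rest-frame matrix element of $T^n$ is an integral over the quark positions at times $0,\dots,n$, modulo one common translation.

Insert the mixtures, with one weight $w_e$ for each kinetic or potential factor $e$. At fixed $w=(w_e)$ the integral is Gaussian, with the same positive definite matrix for each Cartesian component:
$$Q=J_0^TAJ_0+J_n^TAJ_n+2\sum_ew_e\ell_e\ell_e^T.$$
Here $J_k$ extracts $(\rho,\lambda)$ at time $k$, and $\ell_e$ is the coordinate difference appearing in factor $e$. For polynomials $F,F'$ we obtain
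$$\langle Fg_A,T^nF'g_A\rangle=\int\nu_A(dw)\,\big\langle\overline{F(x(0))}\,F'(x(n))\big\rangle_w,\qquad \nu_A\propto(\det Q)^{-3/2}\prod_e\mu_e(dw_e).\tag{5}$$
The measure $\nu_A$ is finite and positive, and does not depend on $F$ or $F'$. The average $\langle\cdot\rangle_w$ is centered Gaussian with covariance $Q^{-1}$. Define the $2\times2$ matrices
$$C=J_0Q^{-1}J_n^T,\qquad C_k=J_kQ^{-1}J_k^T .$$
Since $Q\ge J_0^TAJ_0$, we have $C_0\le A^{-1}$, and likewise $C_n\le A^{-1}$. Let $I_d(A)=\int\|C\|^d\,d\nu_A$. Below, "const" denotes a positive number independent of $t$ and $n$.

**Lemma 1.** $I_d(A)\le{\rm const}\cdot I_d(\mathbb 1)$.

*Proof.* Let $Q'$ be $Q$ with $A$ replaced by $\mathbb 1$ at time 0 only, and put $X=\mathbb 1+C_0(\mathbb 1-A)$. The resolvent identity gives $C=XC'$, and $\det Q'=\det Q\,\det X$. Also $\|X\|\le x_A\equiv1+\|A^{-1}\|\,\|\mathbb 1-A\|$. Hence
$$\|C\|^d(\det Q)^{-3/2}\le x_A^{d+3}\,\|C'\|^d(\det Q')^{-3/2}.$$
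Repeat the step at time $n$. ∎

**Lemma 2.** Under the normalized measure $\nu_A$, two bounded functions of $w$ that are both increasing, or both decreasing, have nonnegative covariance.

*Proof.* The FKG inequality [16] gives this conclusion for any density $h$, relative to a product measure, with $\partial_e\partial_{e'}\ln h\ge0$ for $e\ne e'$. For $h=(\det Q)^{-3/2}$ this derivative is $6(\ell_e^TQ^{-1}\ell_{e'})^2$. ∎

Lemma 2 is the argument used for random conductances in Ref. [13]. Note that every $C_k$ decreases, as a matrix, when any $w_e$ increases.

## III. Results and discussions

### A. The $\rho$-mode, $\lambda$-mode and mixing mode

Let $E_L$ be the exact lowest level with angular momentum $L$ and parity $(-1)^L$, taken over both values of $s$. Put $g=g_{\mathbb 1}$ and $\chi_L=(\rho_+^L+\lambda_+^L)g$.

**Theorem 1.** Let $H$ be admissible.

(i) For even $L$, the level $E_L$ is attained by an $s=1$ state that overlaps $\chi_L$.

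(ii) Let $d=aj+(1-a)k$, with $j,k$ even and $0\le a\le1$. Then every level $E$ in a sector of degree $d$ satisfies
$$E\ge aE_j+(1-a)E_k.\tag{6}$$

*Proof.* In the Gaussian average, the equal-time contractions $\langle x_{a+}x_{b+}\rangle_w$ and $\langle x_{a+}x_{bz}\rangle_w$ vanish. Each monomial in (1) contains at most one $z$ component. Wick's theorem therefore pairs only time 0 with time $n$, and gives a homogeneous polynomial of degree $d$ in the entries of $C$. By Lemma 1 and Hölder's inequality,
$$|\langle\phi,T^n\phi\rangle|\le{\rm const}\cdot I_d(\mathbb 1)\le{\rm const}\cdot I_j(\mathbb 1)^a\,I_k(\mathbb 1)^{1-a}.\tag{7}$$

Next, $\langle\overline{x_{a+}(0)}\,x_{b+}(n)\rangle_w=2C_{ab}$. For even $k$ this gives
$$\langle\chi_k,T^n\chi_k\rangle=2^kk!\int\sum_{a,b}(C_{ab})^k\,d\nu_{\mathbb 1}\ \ge\ k!\,I_k(\mathbb 1),\tag{8}$$
since every term is nonnegative and $\|C\|\le2\max|C_{ab}|$.

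Let $\tilde E_k$ be the lowest eigenvalue on which $\chi_k$ has a nonzero component. Combining (7) and (8) and letting $n\to\infty$ gives, for all $t>0$,
$$\langle\phi,e^{-tH}\phi\rangle\le{\rm const}\cdot e^{-t[a\tilde E_j+(1-a)\tilde E_k]}.$$
So $\phi$ is orthogonal to all eigenstates below $a\tilde E_j+(1-a)\tilde E_k$. The functions $\phi$ span a dense subspace of the sector, so the sector has no such eigenstates.

Taking $j=k=d=L$ gives $E_L\ge\tilde E_L$, and hence $E_L=\tilde E_L$. Since $\chi_L$ is exchange-even, both statements follow. ∎

Thus the exact lowest $s=0$ $D$-wave level, and with it the $(1,1)$ mixing mode, never lies below the lowest $s=1$ $D$-wave level. The same holds for every even $L$, and for all masses and couplings.

To compare the $\rho$- and $\lambda$-modes we need a lower bound on the latter. We take $b=0.14$ GeV², $m_c=1.628$ GeV and $m=0.220$ or $0.419$ GeV, the values of Refs. [3,5].

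**Theorem 2.** For $H_{\rm lin}-2m_c$ and $L=1,2$, the lowest $\rho$-mode energy is at most $U_L$. Every state containing only waves $l_\lambda\ge L$ has energy at least $D_L$. In GeV:

| Baryon | $U_1$ | $D_1$ | $U_2$ | $D_2$ |
|---|---|---|---|---|
| $\Xi_{cc}$ | 1.505 | 1.538 | 1.671 | 1.769 |
| $\Omega_{cc}$ | 1.632 | 1.650 | 1.800 | 1.864 |

An $s=1$ state with $L^P=1^-$ contains only odd $l_\lambda$. Hence the exact lowest $P$-wave state has $s=0$. It lies more than 30 MeV ($\Xi_{cc}$) or 15 MeV ($\Omega_{cc}$) below every $s=1$ $P$-wave state.

*Proof. Upper bound.* Take the trial function $\rho_+^Le^{-(\alpha\rho^2+\beta\lambda^2)/2}$. Put $y=m^2/2\beta$, $\xi^2=1/\beta+1/(4\alpha)$ and $\zeta=1/(4\alpha\xi^2)$. Jensen's inequality for the charm kinetic energy, and Gaussian integration for the other terms, give
$$
\begin{aligned}U_L={}&2\Big[\sqrt{m_c^2+(L+\tfrac32)\alpha+\tfrac38\beta}-m_c\Big]+\frac{m^2e^yK_1(y)}{\sqrt{\pi\beta}}\\&+\frac b2\,\frac{\Gamma(L+2)}{\Gamma(L+\frac32)\sqrt\alpha}+\frac{2b\,\xi}{\sqrt\pi}F_L .\end{aligned}\tag{9}
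$$
Here $K_\nu$ is the modified Bessel function, $F_1=1+\zeta/3$ and $F_2=1+2\zeta/3-\zeta^2/15$. The $F_L$ follow by differentiating the $S$-wave integral $L$ times in $\alpha$.

*Lower bound.* We first separate the two coordinates. The function $\omega(\mathbf k)=\sqrt{k^2+m_c^2}-m_c$ is a positive superposition of functions $1-e^{-ak^2}$, and hence of functions $1-\cos(\mathbf y\cdot\mathbf k)$. The inequality $(1-\cos x)(1-\cos x')\ge0$ then gives
$$2\omega(\mathbf p_1)+2\omega(\mathbf p_2)\ge\omega(\mathbf p_1-\mathbf p_2)+\omega(\mathbf p_1+\mathbf p_2)=\omega(2\mathbf p)+\omega(\mathbf q).$$
For $0\le v\le1$, the Cauchy–Schwarz inequality gives
$$\sqrt{q^2+m_c^2}\ge v\sqrt{q^2+m^2}+\sqrt{(1-v^2)(m_c^2-m^2)}.$$
Let $\boldsymbol\rho_\perp$ be the part of $\boldsymbol\rho$ perpendicular to $\boldsymbol\lambda$. Projecting $\boldsymbol\lambda\pm\boldsymbol\rho/2$ on the unit vectors $\sqrt{1-\eta^2}\,\hat{\boldsymbol\lambda}\pm\eta\hat{\boldsymbol\rho}_\perp$ gives
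$$r_{13}+r_{23}\ge2\sqrt{1-\eta^2}\,\lambda+\eta\rho_\perp .$$
Together these yield $H_{\rm lin}-2m_c\ge h_1+(1+\frac v2)h_2+e_0$, where
$$h_1=\sqrt{p^2+m_c^2/4}-\tfrac12m_c+\tfrac b2(\rho+\eta\rho_\perp),\qquad h_2=\sqrt{q^2+m^2}+\gamma\lambda,$$
$$\gamma=\frac{b\sqrt{1-\eta^2}}{1+v/2},\qquad e_0=\tfrac12\Big[\sqrt{(1-v^2)(m_c^2-m^2)}-m_c\Big].$$

At fixed $\boldsymbol\lambda$, $h_1$ is a three-dimensional operator whose spectrum does not depend on $\boldsymbol\lambda$. The radial form of $h_2$ increases with $l_\lambda$, because the square root is operator monotone. At $l_\lambda=L$ it equals the $S$-wave operator in $N=2L+3$ dimensions.

We bound both operators by the entropic uncertainty relation $S_r+S_k\ge N\ln(\pi e)$ [17], whose use for energy bounds is known [18]. For any $\theta>0$, Gibbs' inequality gives $\langle W\rangle\ge\theta\,(S_r-\ln\int e^{-W/\theta})$, and similarly in momentum space. Therefore
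$$\mathcal K(k)+W(r)\ge\theta\Big[N\ln(\pi e)-\ln\!\int\! e^{-\mathcal K/\theta}d^Nk-\ln\!\int\! e^{-W/\theta}d^Nr\Big].\tag{10}$$
For $\mathcal K=\sqrt{k^2+\mu^2}$ and $W=\gamma r$, the two integrals are $\mathcal N_L\theta^N\Phi_L(\mu/\theta)$ and $\mathcal N_L(\theta/\gamma)^N$, where
$$\mathcal N_L=2(4\pi)^{L+1}(L+1)!,\qquad\Phi_L(z)=\frac{z^{L+2}K_{L+2}(z)}{2^{L+1}(L+1)!}.$$
The right side of (10) is then
$$B_L(\mu,\gamma;\theta)=\theta\Big[(2L+3)\ln\frac{\pi e\gamma}{\theta^2}-2\ln\mathcal N_L-\ln\Phi_L(\mu/\theta)\Big].$$
The term $\eta\rho_\perp$ in $h_1$ multiplies the position integral by
$$Y=\int_0^{\pi/2}\frac{\sin\vartheta\,d\vartheta}{(1+\eta\sin\vartheta)^3}=\frac{2+\eta^2-3\eta\arccos\eta/\sqrt{1-\eta^2}}{2(1-\eta^2)^2}.$$
We obtain
$$D_L=\Big[B_0(\tfrac{m_c}2,\tfrac b2;\theta_1)-\theta_1\ln Y-\tfrac{m_c}2\Big]+(1+\tfrac v2)B_L(m,\gamma;\theta_2)+e_0.\tag{11}$$
Appendix A evaluates (9) and (11). ∎

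### B. Mass spectra of $\Xi_{cc}$ and $\Omega_{cc}$

Write $E_{1S},E_{1P},E_{1D}$ for $E_0,E_1,E_2$. Let $E_{2S}$ be the second level with $L=0$ and $s=1$, and let $E(1^+)$ be the lowest level with $L^P=1^+$.

**Theorem 3.** For every admissible $H$,
$$E_{2S}\le E_{1D}\le2E_{1P}-E_{1S},\qquad E_{1D}\le E(1^+).\tag{12}$$

*Proof.* The last two inequalities are (6) with $d=1$ and $d=2$.

For the first, put $O=\rho^2+\lambda^2$ and $Z_{FF'}=\langle Fg,T^nF'g\rangle$. Wick's theorem gives $\langle O(k)\rangle_w=3\,{\rm tr}\,C_k$ and
$$\langle O(0)O(n)\rangle_w=9\,{\rm tr}\,C_0\,{\rm tr}\,C_n+6\sum_{a,b}C_{ab}^2 .$$
Both traces are bounded and decreasing in $w$. Lemma 2 and the equality in (8) therefore give
$$Z_{11}Z_{OO}-Z_{O1}Z_{1O}\ge\tfrac34\,Z_{11}\,\langle\chi_2,T^n\chi_2\rangle .$$

Let $n\to\infty$. The left side becomes an expectation of $e^{-tH}\otimes e^{-tH}$ in the antisymmetrized product of $g$ and $Og$. Both functions have $L=0$ and $s=1$, so it is at most ${\rm const}\cdot e^{-t(E_{1S}+E_{2S})}$. By Theorem 1(i), the right side is at least ${\rm const}\cdot e^{-t(E_{1S}+E_{1D})}$. Now let $t\to\infty$. ∎

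Thus the $1S$ and $1P$ levels alone bound the $2S$ and $1D$ levels from above. For comparison, we average the masses of Ref. [3] with weights $2J+1$ (in MeV):

| Baryon | $1S$ | $1P$ | $2S$ | $1D$ | $2E_{1P}-E_{1S}$ |
|---|---|---|---|---|---|
| $\Xi_{cc}$ | 3677 | 3963 | 4097 | 4192 | 4249 |
| $\Omega_{cc}$ | 3783 | 4076 | 4207 | 4310 | 4369 |

These values follow (12), although they come from single channels and include the spin terms and the factors $f_{ij}$.

### C. The r.m.s. radii

**Theorem 4.** For fixed admissible potentials, the ground-state values of $\langle\rho^2\rangle$ and $\langle\lambda^2\rangle$ are nonincreasing in $m$.

*Proof.* Take $n$ even and $a>0$. Inserting $e^{-a\rho^2}$ at time $n/2$ in (5) gives the function $[1+2a(C_{n/2})_{11}]^{-3/2}$, which increases with $w$.

By (4), raising $m$ to $m'$ multiplies $\nu_{\mathbb 1}$ by $\prod e^{-(m'^2-m^2)/4w_e}$, taken over the kinetic factors of the light quark. This product also increases with $w$. By Lemma 2, the normalized expectation of $e^{-a\rho^2}$ cannot decrease.

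Let $n\to\infty$ and then $t\to\infty$, which selects the ground state. Finally, $(1-e^{-a\rho^2})/a$ increases to $\rho^2$ as $a\to0$. The proof for $\lambda$ is the same. ∎

With flavor-independent potentials, $\Omega_{cc}$ is therefore no larger than $\Xi_{cc}$ in either coordinate, including the $cc$ separation. Ref. [3] finds this pattern numerically: the radii $(0.435,0.462)$ fm become $(0.426,0.427)$ fm.

### D. Regge trajectories of $\Xi_{cc}$ and $\Omega_{cc}$

For an admissible $H$, Eq. (6) says that $E_0,E_2,E_4,\dots$ is a concave sequence. It tends to infinity because the spectrum is discrete, so it is strictly increasing:
$$0<E_{L+4}-E_{L+2}\le E_{L+2}-E_L\qquad(L\ \text{even}).\tag{13}$$
Every other level lies on or above the polygon through these points, evaluated at its degree $d$.

The next result holds for the complete operator (2). Let $E^\rho_L$ and $E^\lambda_L$ be its lowest energies in the channels $(L,0)$ and $(0,L)$, and put $\delta_{ij}=\sqrt{3/2}/\sigma_{ij}$.

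**Theorem 5.** For $H_{\rm GI}$, as $L\to\infty$,
$$E_L^\rho=\sqrt{8bL}+\tfrac32c+m+o(1),\qquad E_L^\lambda\le\sqrt{8bL}+\tfrac32c+\tfrac12b\,\delta_{12}+o(1).\tag{14}$$

*Proof. Upper bounds.* Drop the negative operators $f\tilde Gf$ and use $\tilde r_{ij}\le(r_{ij}^2+\delta_{ij}^2)^{1/2}$. In a product of nodeless oscillator states, Jensen's inequality gives
$$
\begin{aligned}\langle H_{\rm GI}\rangle\le{}&2\sqrt{m_c^2+\langle p^2\rangle+\langle q^2\rangle/4}+\sqrt{m^2+\langle q^2\rangle}+\tfrac32c\\&+\tfrac b2\sqrt{\langle\rho^2\rangle+\delta_{12}^2}+b\sqrt{\langle\lambda^2\rangle+\langle\rho^2\rangle/4+\delta_{13}^2}.\end{aligned}
$$
Here $\langle p^2\rangle=(l_\rho+\frac32)\alpha$ and $\langle\rho^2\rangle=(l_\rho+\frac32)/\alpha$, and likewise for $q$ and $\lambda$ with $\beta$. For $(L,0)$ choose $\alpha=b/2$ and $\beta=bL^{-1/4}$. For $(0,L)$ choose $\beta=b/2$ and $\alpha=bL^{1/4}$. Expanding at large $L$ gives both upper bounds in (14).

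*Lower bound.* We first show that $-f\tilde Gf\le\kappa/r$ for each pair, with a finite $\kappa$. Put $R=(1+r^2)^{1/2}$. As a function of momentum, $f$ is bounded and has bounded gradient. Hence $RfR^{-1}$ and its adjoint are bounded. Since $f^2\le2$,
$$(fR^{-1}f)^2\le2fR^{-2}f\le{\rm const}\cdot R^{-2}.$$
Taking operator square roots and using $-\tilde G\le{\rm const}/R$ proves the claim.

In the channel $(L,0)$ the density does not depend on $\hat{\boldsymbol\lambda}$. The angular average of $1/r_{13}$ or $1/r_{23}$ is $1/\max(\lambda,\rho/2)\le2/\rho$. The three Coulomb terms together are therefore at least $-5\kappa/\rho$.

The triangle inequality gives $K\ge2|\mathbf p|+m$ and $\frac b2\sum\tilde r_{ij}\ge\frac b2\sum r_{ij}\ge b\rho$. Hardy's inequality gives $p^2\ge(L+\frac12)^2/\rho^2$ in this channel, and so $|\mathbf p|\ge(L+\frac12)/\rho$. Minimizing over $\rho$, for $2L+1>5\kappa$,
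$$E^\rho_L\ge\tfrac32c+m+2\sqrt{b\,(2L+1-5\kappa)},$$
which matches the upper bound. ∎

The parameters of Refs. [3,5] give $\sigma_{12}=3.10$ GeV and $b\delta_{12}/2=0.028$ GeV. For all sufficiently large $L$, the $\lambda$-mode therefore lies **below** the $\rho$-mode, by at least 0.19 GeV for $\Xi_{cc}$ and 0.39 GeV for $\Omega_{cc}$. The reason is that the $\rho$-mode leaves the light quark slow and pays its rest mass. In the $\lambda$-mode all three quarks move fast, and no rest mass survives in (14).

Heavy-quark dominance therefore cannot hold for all $L$ in this model. The theorem does not locate the crossing, and it does not contradict the results of Ref. [3] for $L\le4$.

Eq. (14) also gives $(E_L^\rho)^2/L\to8b=1.12$ GeV². Asymptotically linear trajectories of this kind were found by Martin for quark–diquark configurations [19]. The parent slopes of 1.6–2.0 GeV² fitted in Ref. [3] thus describe a limited range of $L$ and cannot be extrapolated.

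## IV. Conclusions

We have turned several features of the computed $\Xi_{cc}$ and $\Omega_{cc}$ spectra into theorems, extended them, and found a limit to $\rho$-mode dominance.

- **For $H_{\rm loc}$ and all its parameters,** the lowest even-$L$ states have $s=1$ and form a concave sequence. The mass inequalities (12) hold, and the radii are monotone in the light-quark mass at fixed potentials.
- **For $H_{\rm lin}$ with physical masses,** the $\rho$-mode lies below the $\lambda$-mode at $L=1$ and $2$.
- **For $H_{\rm GI}$,** that order is reversed at large $L$.

Spin-dependent forces are omitted throughout, and Theorems 1, 3 and 4 do not cover the momentum factors $f_{ij}$. We have not proved the $P$-wave order of the $\rho$- and $\lambda$-modes with a Coulomb term of physical strength. For that case the evidence remains numerical [3,6,7].

If the omitted terms do not upset them, the inequalities (12) can be compared directly with spin-averaged lattice or experimental masses, since they contain no model parameters.

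## Appendix A: Evaluation of the bounds in Theorem 2

All quantities are in GeV units. Any choice of the auxiliary parameters gives valid bounds. We take
$$\alpha=0.15,\qquad\eta=0.3,\qquad v=0.4,\qquad\theta_1=0.0814 .$$
For $\Xi_{cc}$ we take $y=0.2$ and $\theta_2=0.088$. For $\Omega_{cc}$ we take $y=0.6$ and $\theta_2=0.0838$. Then $\gamma=0.111293$ and $Y=0.540687$.

The required Bessel functions follow from $K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/z$ and the tabulated values

| $z$ | $K_0(z)$ | $K_1(z)$ |
|---|---|---|
| 0.2 | not needed | 4.775973 |
| 0.6 | not needed | 1.302835 |
| 2.5 | 0.06234755 | 0.07389082 |
| 5 | 0.003691098 | 0.004044613 |
| 10 | $1.778006\times10^{-5}$ | $1.864877\times10^{-5}$ |

They give $\ln\Phi_0(10)=-6.83498$, $\ln\Phi_{1,2}(2.5)=-0.64649,\ -0.47365$ and $\ln\Phi_{1,2}(5)=-2.04362,\ -1.61603$.

The four terms of (9), in order, are:

| | $L$ | 1st | 2nd | 3rd | 4th | $U_L$ |
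|---|---|---|---|---|---|---|
| $\Xi_{cc}$ | 1 | 0.24872 | 0.45793 | 0.27192 | 0.52568 | 1.5042 |
| $\Xi_{cc}$ | 2 | 0.33329 | 0.45793 | 0.32631 | 0.55259 | 1.6701 |
| $\Omega_{cc}$ | 1 | 0.25413 | 0.61475 | 0.27192 | 0.49072 | 1.6315 |
| $\Omega_{cc}$ | 2 | 0.33858 | 0.61475 | 0.32631 | 0.51964 | 1.7993 |

The three terms of (11), in order, are:

| | $L$ | 1st | 2nd | 3rd | $D_L$ |
|---|---|---|---|---|---|
| $\Xi_{cc}$ | 1 | 0.36697 | 1.24605 | −0.07480 | 1.5382 |
| $\Xi_{cc}$ | 2 | 0.36697 | 1.47708 | −0.07480 | 1.7693 |
| $\Omega_{cc}$ | 1 | 0.36697 | 1.37625 | −0.09309 | 1.6501 |
| $\Omega_{cc}$ | 2 | 0.36697 | 1.59031 | −0.09309 | 1.8642 |

In Theorem 2, $U_L$ is rounded up and $D_L$ is rounded down.
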